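\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Homogenisation of martingale optimal transport]{Homogenisation of the martingale optimal transport problem on the real line}
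\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the limits of martingale optimal transport problems with a continuum of marginals. Suppose that arbitrary peacocks converge to a peacock whose call surface has locally bounded time derivative and density. Then, along a subsequence, the sets of calibrated martingales converge. The limit is cut out by one additional local constraint, given by a Lorenz curve at each maturity and strike. For It\^o processes this constraint bounds, in convex order, the conditional law of the ratio of spot variance to Dupire's local variance. If the time derivative and the density are continuous, then every measurable field of Lorenz curves occurs, and different fields give different limits. The proof rests on a projection estimate obtained by compensated compactness.
\end{abstract}
\maketitle

\section{Introduction: Martingale optimal transport with a continuum of marginals}

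Martingale optimal transport (MOT) goes back to \cite{BHP} and \cite{GHT}. In mathematical finance it bounds the price of a path-dependent option using only call prices, which fix the marginals of the underlying. If calls of all strikes and maturities are given, the input is a peacock, that is, a family $\mu=(\mu_t)_{t\ge0}$ of laws on $\R$ increasing in convex order. The problem is then
\begin{equation}\label{eq:mot}
V(\mu):=\inf_{P\in\M(\mu)}\E_P\big[f(X_{t_1},\dots,X_{t_k})\big],
\end{equation}
where $\M(\mu)$ is the set of laws of c\`adl\`ag martingales $X$ with $X_t\sim\mu_t$ for all $t$. See \cite{HTT,KTT,GTT,BHJ} for this problem and its variants.

In practice a call surface is interpolated and discretised, so one needs to know what $V(\mu^n)$ converges to when $\mu^n\to\mu$. For two marginals on the line the answer is $V(\mu)$. This was proved by Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{W}, and strengthened in \cite{BJMP}. The version in \cite{JP} carries an additional state variable and can be iterated over any fixed number of dates. In higher dimensions continuity fails \cite{BrJ}, but holds under non-degeneracy conditions \cite{MW}.

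With a continuum of dates, compactness still gives $\liminf_n V(\mu^n)\ge V(\mu)$ (see \cite{L,GTT}), but continuity fails already on the line. Let $\mu^n_t$ be the law of $n^{-1/2}S_{\lfloor nt\rfloor}$, where $S$ is a simple random walk. These marginals force every step, so $\M(\mu^n)$ has a single element, which converges to Brownian motion. Yet many other martingales have Brownian marginals \cite{MY}. Lowther \cite{L} showed that peacocks with a unique martingale are dense, and deduced that his generalised local volatility model is the only continuous selection from $\M(\cdot)$. Thus models can be lost in the limit. These results do not say which ones, nor whether the limit is again a problem of a recognisable kind.

In this paper we answer both questions. We show that $\M(\mu^n)$ converges, along a subsequence, to the set of those $P\in\M(\mu)$ which obey an additional local constraint. For an It\^o process $dX_t=\sigma_t\,dB_t$ it typically takes the form
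\begin{equation}\label{eq:informal}
\mathrm{Law}\Big(\frac{\sigma_t^2}{a(t,x)}\ \Big|\ X_t=x\Big)\preceq_c\lambda_{t,x}.
\end{equation}
Here $a$ is Dupire's local variance \cite{D}, $\preceq_c$ is the convex order, and the laws $\lambda_{t,x}$ record the fine structure of the sequence $(\mu^n)$. Nothing is assumed about this sequence beyond convergence. Conversely we show that every constraint of this kind occurs, and that the limit set determines it. So the limits of MOT problems are exactly the MOT problems with a convex-order bound on stochastic volatility. Volatility caps as in \cite{ALP} are a special case.

As in \cite{W}, the key step bounds the distance to a set of admissible objects by the amount by which a constraint is violated. Our bound, Proposition \ref{prop:proj}, does not involve a number of dates. It comes from an integration by parts formula for call surfaces, which also underlies Lowther's backward equation \cite[Section 4]{L}. We use this formula as a div-curl lemma, together with the method of oscillating test functions of Murat and Tartar \cite{T}. In their language our results are a compactness theorem and a $G$-closure theorem for MOT.

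Section \ref{sec:main} contains the main results. Section \ref{sec:generic} lists general facts about decompositions of call surfaces, whose proofs are in the appendix. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}, Theorem \ref{thm:closure} in Section \ref{sec:closure}, and the other statements of Section \ref{sec:main} in Section \ref{sec:rest}.

\section{Main results}\label{sec:main}

\subsection{Notation}
We write $\HH=(0,\infty)\times\R$, with points $z=(t,x)$. All peacocks have finite first moments and are right-continuous in the Wasserstein distance $W_1$. The call surface of $\mu$ is
\[
C(t,x)=\int(y-x)^+\,\mu_t(dy).
\]
It is convex in $x$ and nondecreasing in $t$. By $\mu^n\to\mu$ we mean that $W_1(\mu^n_t,\mu_t)\to0$ for every $t$, and $C^n$ denotes the call surface of $\mu^n$.

The canonical process on the space of c\`adl\`ag paths is $X$, and $\F_s=\sigma(X_r:r\le s)$. Laws on path space converge if all their finite-dimensional distributions converge weakly. Convergence of sets is that of Kuratowski. Thus $A_n\to A$ means that each point of $A$ is the limit of a sequence $a_n\in A_n$, and that $A$ contains all limit points of such sequences. The simplex of probability vectors in $\R^J$ is $\Delta_J$, and $q_S=\sum_{j\in S}q^j$.

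The following assumption on the limit $\mu$ is in force throughout.

\begin{assumption}\label{ass}
The call surface $C$ of $\mu$ is continuous on $[0,\infty)\times\R$. Its distributional derivatives $m:=\partial_tC$ and $p:=\partial_{xx}C$ are locally bounded functions on $\HH$.
\end{assumption}

For the Bachelier and Black--Scholes marginals, $m$ and $p$ are even continuous on $\HH$. We set
\[
\Omega:=\{mp>0\},\qquad \Lambda:=mp\,dt\,dx,\qquad a:=2m/p\ \text{ on }\Omega .
\]
Unless we say otherwise, ``a.e.''\ refers to $\Lambda$, or equivalently to Lebesgue measure on $\Omega$.

\subsection{Lorenz constraints}
Let $P\in\M(\mu)$ and let $Z$ be an $\F_s$-measurable random variable with values in $[0,1]$. Put
\[
C^Z(t,x):=\E_P\big[Z(X_t-x)^+\big],\qquad t\ge s.
\]
Both $C^Z$ and $C^{1-Z}$ are convex in $x$ and nondecreasing in $t$, and their sum is $C$. Hence $0\le\partial_{xx}C^Z\le p$ and $0\le \partial_tC^Z\le m$. The ratio $\partial_{xx}C^Z/p$ is the share of the mass at $(t,x)$ which belongs to the scenario $Z$. The ratio $\partial_tC^Z/m$ is its share of the variance produced there. The new constraint bounds the second share by a function of the first.

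\begin{definition}
A \emph{Lorenz curve} is a continuous concave function $\varphi:[0,1]\to[0,1]$ with $\varphi(1)=1$. A \emph{Lorenz field} is a Borel function $\Phi:\HH\times[0,1]\to[0,1]$ such that every $\Phi(z,\cdot)$ is a Lorenz curve. We denote by $\M(\mu,\Phi)$ the set of $P\in\M(\mu)$ such that, for all $s\ge0$ and all $\F_s$-measurable $Z$ with values in $[0,1]$,
\begin{equation}\label{eq:constraint}
\frac{\partial_tC^Z}{m}(z)\le\Phi\Big(z,\frac{\partial_{xx}C^Z}{p}(z)\Big)\qquad\text{a.e. on }(s,\infty)\times\R .
\end{equation}
\end{definition}

A Lorenz curve is nondecreasing and lies above the diagonal. We allow $\varphi(0)>0$. The definition applies to martingales with jumps. For It\^o processes it can be restated as follows.

\begin{proposition}\label{prop:ito}
Suppose that under $P\in\M(\mu)$ the process $X$ is continuous and $\langle X\rangle_t=\int_0^t\sigma_r^2\,dr$ with $\sigma$ predictable. Then $P\in\M(\mu,\Phi)$ if and only if, for a.e.\ $z=(t,x)$ and all $k\ge0$,
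\begin{equation}\label{eq:ito}
\E_P\Big[\Big(\frac{\sigma_t^2}{a(z)}-k\Big)^+\ \Big|\ X_t=x\Big]\le\max_{\theta\in[0,1]}\big(\Phi(z,\theta)-k\theta\big).
\end{equation}
Where $\Phi(z,0)=0$, this is \eqref{eq:informal} with $\lambda_z$ the law of $\partial_\theta\Phi(z,U)$ for $U$ uniform on $[0,1]$.
\end{proposition}

\begin{example}\label{ex}\mbox{}
\begin{enumerate}[(i)]
\item If $\Phi\equiv1$, then $\M(\mu,\Phi)=\M(\mu)$.
\item If $\Phi(z,\theta)=\min(\theta/\rho(z),1)$ with $0<\rho\le1$, then \eqref{eq:ito} is the cap $\sigma_t^2\le(a/\rho)(t,X_t)$ on $\Omega$.
\item If $\Phi(z,\theta)=\theta$, then $\M(\mu,\Phi)$ has at most one element. It contains every solution of $dX_t=\sqrt{a(t,X_t)}\,dB_t$ with marginals $\mu$.
\end{enumerate}
\end{example}

\subsection{Identification of the limit}
Our first main result is the following.

\begin{theorem}\label{thm:limit}
Let $\mu$ satisfy Assumption \ref{ass} and let $\mu^n$ be arbitrary peacocks with $\mu^n\to\mu$. Then there are a Lorenz field $\Phi$ and a subsequence along which
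\[
\M(\mu^n)\to\M(\mu,\Phi).
\]
\end{theorem}

The $\mu^n$ may be atomic, and they may be piecewise constant in time. The theorem therefore covers discrete-time MOT problems whose number of dates grows while their marginals converge. The proof shows that $\Phi$ is local: on an open set it is determined by the restrictions of the $C^n$ to that set.

\begin{corollary}\label{cor:value}
Along the same subsequence, for all $t_1,\dots,t_k$ and every continuous $f$ of at most linear growth,
\[
V(\mu^n)\to\min_{P\in\M(\mu,\Phi)}\E_P\big[f(X_{t_1},\dots,X_{t_k})\big].
\]
Limit points of minimisers of $V(\mu^n)$ attain this minimum.
\end{corollary}

\subsection{Every Lorenz field occurs}
Our second main result shows that the description in Theorem \ref{thm:limit} is exact.

\begin{theorem}\label{thm:closure}
Assume in addition that $m$ and $p$ are continuous on $\HH$.
\begin{enumerate}[(i)]
\item For every Lorenz field $\Phi$ there are peacocks $\mu^n\to\mu$ with $\M(\mu^n)\to\M(\mu,\Phi)$.
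\item $\M(\mu,\Phi)\subseteq\M(\mu,\Phi')$ if and only if $\Phi(z,\cdot)\le\Phi'(z,\cdot)$ for a.e.\ $z$.
\end{enumerate}
\end{theorem}

Hence $\Phi\mapsto\M(\mu,\Phi)$ is an order isomorphism from the Lorenz fields, modulo null sets, onto the possible limits of $\M(\mu^n)$. At one end the robust price interval is preserved. At the other it shrinks to the local volatility price.

The sequences in (i) come from staggered grids, on which even and odd strikes are updated alternately. A grid with strike step $h$ and time step $\delta$ does not let any path produce more variance than $h^2/\delta$ per unit of time. This cap survives in the limit although the marginals retain no trace of it.

We do not treat limits $\mu$ that violate Assumption \ref{ass}, and we obtain no rates of convergence.

\section{Generic results on splittings}\label{sec:generic}

We use two known facts about martingales.
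\begin{enumerate}
\item[(K)] $\M(\mu')\ne\emptyset$ for every peacock $\mu'$; see \cite{K} and \cite{BHS}.
\item[(L)] If $\mu^n\to\mu$ and $P^n\in\M(\mu^n)$, then a subsequence of $(P^n)$ converges to an element of $\M(\mu)$; see \cite[Lemma 3.1]{L}.
\end{enumerate}
Most of the work will be done with decompositions of call surfaces.

\begin{definition}
Let $C'$ be the call surface of a peacock $\mu'$. A \emph{$J$-splitting} of $C'$ on an open rectangle is a tuple $u=(u^1,\dots,u^J)$ of functions on this rectangle which are convex in $x$, nondecreasing in $t$, and sum to $C'$. A \emph{splitting from time $s$} is such a tuple on $[s,\infty)\times\R$ with nonnegative components. An \emph{initial splitting} at time $s$ is a decomposition of $\mu'_s$ into $J$ nonnegative measures, identified with their call functions.
\end{definition}

Convergence of splittings means locally uniform convergence. For a splitting $u$ of $C$ we define a.e.
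\[
q[u]:=\frac{\partial_{xx}u}{p}\in\Delta_J,\qquad v[u]:=\frac{\partial_tu}{m}\in\Delta_J,\qquad y[u]:=(q[u],v[u]).
\]
Distances in $\Delta_J^2$ are taken in the $\ell^1$-norm $|\cdot|$. A \emph{convex field} is a measurable map $K$ from $\HH$ to the nonempty compact convex subsets of $\Delta_J^2$. A Lorenz field defines the convex fields
\[
K_J^\Phi(z):=\{(q,v)\in\Delta_J^2:\ v_S\le\Phi(z,q_S)\text{ for all }S\subseteq\{1,\dots,J\}\}.
\]
Let $\A_J(s,\Phi)$ be the set of $J$-splittings $u$ of $C$ from time $s$ with $y[u]\in K^\Phi_J$ a.e. Then $P\in\M(\mu)$ belongs to $\M(\mu,\Phi)$ exactly if $(C^Z,C^{1-Z})\in\A_2(s,\Phi)$ for all $s$ and $Z$.

\begin{lemma}\label{lem:structure}
Each component of a splitting from time $s$ is a multiple of the call surface of a peacock indexed by $[s,\infty)$. Every initial splitting extends to a splitting from time $s$. If $\mu^n\to\mu$, then every initial splitting of $C$ is a limit of initial splittings of $C^n$.
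\end{lemma}

\begin{lemma}\label{lem:compact}\mbox{}
\begin{enumerate}[(i)]
\item Let $C^n\to C$ pointwise and let $u^n$ be splittings of $C^n$. If $u^n$ converges at all rational points, then it converges locally uniformly to a splitting $u$ of $C$. On $\HH$ the function $\partial_xu$ is continuous, and $\partial_xu^n\to\partial_xu$ locally uniformly. A sequence of splittings from time $s$ always has a convergent subsequence.
\item If $u^n\to u$ are splittings of $C$ on an open set $O$ and $K$ is a convex field, then
\[
\int_O\dist(y[u],K)\,d\Lambda\le\liminf_n\int_O\dist(y[u^n],K)\,d\Lambda .
\]
\end{enumerate}
\end{lemma}

For two splittings from time $s$ we write
\[
\En_t(\bar u,u):=\sum_{j=1}^J\int_\R\big(\partial_x\bar u^j-\partial_xu^j\big)^2(t,x)\,dx .
\]

\begin{lemma}\label{lem:energy}\mbox{}
\begin{enumerate}[(i)]
\item Let $e$ be continuous on an open subset of $\HH$. Assume either that $\partial_te$ and $\partial_{xx}e$ are locally bounded, or that $e$ is Lipschitz in $t$ and affine in $x$ between consecutive points of $h\Z$. Then for all test functions $\chi$
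\begin{equation}\label{eq:ibp}
\iint\chi\,\partial_te\,\partial_{xx}e=\iint\Big(\tfrac12\,\partial_t\chi\,(\partial_xe)^2-\partial_x\chi\,\partial_xe\,\partial_te\Big).
\end{equation}
\item $\Lambda((0,T)\times\R)<\infty$ for all $T$. If $u,\bar u$ are splittings of $C$ from time $s$ and $\En_s(\bar u,u)<\infty$, then
\begin{equation}\label{eq:energy}
\En_t(\bar u,u)=\En_s(\bar u,u)-2\int_{(s,t)\times\R}(v[\bar u]-v[u])\cdot(q[\bar u]-q[u])\,d\Lambda .
\end{equation}
\end{enumerate}
\end{lemma}

Lastly we need blow-ups at a point $z_0=(t_0,x_0)\in\Omega$. We write $m_0=m(z_0)$, $p_0=p(z_0)$ and
\[
u_{(r)}(t,x):=r^{-2}\big(u(t_0+r^2t,x_0+rx)-u(z_0)-rx\,\partial_xu(z_0)\big).
\]
Lebesgue points are understood with respect to the cylinders $\{|t-t_0|<r^2,\,|x-x_0|<r\}$. For a convex field they refer to the Hausdorff distance. Almost every point is a Lebesgue point, as the space of compact convex sets is separable.

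\begin{lemma}\label{lem:blowup}
Let $z_0\in\Omega$ be a Lebesgue point of $m$ and $p$.
\begin{enumerate}[(i)]
\item Let $w$ be a splitting of $C$ near $z_0$, and let $z_0$ be a Lebesgue point of $\partial_tw$ and $\partial_{xx}w$. Then, locally uniformly as $r\to0$,
\[
w_{(r)}\to v[w](z_0)\,m_0t+q[w](z_0)\,p_0x^2/2 .
\]
In particular $C_{(r)}\to m_0t+p_0x^2/2$.
\item Let $z_0$ also be a Lebesgue point of a convex field $K$. Let $u_r$ be splittings of $C$ from time $t_0$ with $y[u_r]\in K$ a.e. Then $(u_r)_{(r)}$ has limit points as $r\to0$, for locally uniform convergence on $[0,\infty)\times\R$. Each limit point $W$ satisfies $(\partial_{xx}W/p_0,\partial_tW/m_0)\in K(z_0)$ Lebesgue-a.e.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

We first define convex fields $K_J$, which collect the local behaviour of all limits of splittings of $C^n$. We then show that a single Lorenz field describes all the $K_J$. Next we prove that a splitting which respects $K_J$ pointwise can be approximated globally. Finally we pass from splittings to martingales.

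\subsection{The effective constraint}\label{sec:effective}
A \emph{rational rectangle} is a bounded open rectangle with rational corners whose closure lies in $\HH$. We view the $J$-splittings of $C^n$ on such a rectangle $R$ as functions on its rational points. They then form a subset of a separable metric space. Every sequence of subsets of such a space has a convergent subsequence \cite[\S29]{Ku}. By a diagonal argument we may assume that these sets converge to limits $\LL_J(R)$, for all $R$ and $J$. This is the subsequence in Theorem \ref{thm:limit}, and we do not relabel it.

By Lemma \ref{lem:compact}, $\LL_J(R)$ consists of splittings of $C$. It is convex, it is invariant under permutations of the components, and it contains $(q^1C,\dots,q^JC)$ for every $q\in\Delta_J$. Restriction to $R'\subseteq R$ maps it into $\LL_J(R')$. Merging the components into two groups maps it into $\LL_2(R)$.

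Choose a countable family $\W_J\subseteq\bigcup_R\LL_J(R)$ which contains a dense subset of each $\LL_J(R)$, and which is closed under restriction to rational rectangles and under rational convex combinations. Define
\[
K_J(z):=\overline{\{y[w](z):\ w\in\W_J,\ z\in\operatorname{dom}w\}} .
\]
This set is convex for a.e.\ $z$. At all other points of $\HH$ we put $K_J(z)=\Delta_J^2$. Lemma \ref{lem:compact}(ii) gives
\begin{equation}\label{eq:inK}
y[w]\in K_J\quad\text{a.e. on $R$, for every }w\in\LL_J(R).
\end{equation}
Consequently, for a.e.\ $z$, the set $K_J(z)$ is invariant under permutations, contains all pairs $(q,q)$, and is mapped into $K_2(z)$ by merging. For such $z$ let
\[
\Phi(z,\theta):=\max\{v^1:\ (q,v)\in K_2(z),\ q^1=\theta\},
\]
and let $\Phi(z,\cdot)\equiv1$ otherwise. This function of $\theta$ is concave and upper semicontinuous, and it takes values in $[\theta,1]$. It is therefore a Lorenz curve. It is Borel in $(z,\theta)$, because it equals the infimum over rational $k\ge0$ of $\sup_{w\in\W_2}(v^1[w](z)-kq^1[w](z))+k\theta$. Merging shows that
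\begin{equation}\label{eq:easy}
K_J\subseteq K_J^\Phi\quad\text{a.e.}
\end{equation}

\subsection{Two rules for distributing the variance}
The next lemma constructs exact splittings of $C^n$. Rule (a) makes them follow given local references. Rule (b) always lets the first available component move. It is a lattice counterpart of the obstructed shadows of \cite{BHJ}.

\begin{lemma}\label{lem:rules}
Let $s\ge0$ and let $u^n_0$ be initial $J$-splittings of $C^n$ at time $s$. For each of the following two properties there are splittings $u^n$ of $C^n$ from time $s$, with $u^n(s,\cdot)=u_0^n$, such that every limit point $\bar u$ of $(u^n)$ has this property.
\begin{enumerate}[(a)]
\item Let finitely many $w_k\in\W_J$ and disjoint open rectangles $R_k$ with $\overline{R_k}\subseteq\operatorname{dom}w_k\cap\{t>s\}$ be given in advance. Then
\[
(v[\bar u]-v[w_k])\cdot(q[\bar u]-q[w_k])\ge0\quad\text{a.e. on }R_k .
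\]
\item Let $l<J$ and $w\in\W_2$, and let $\ell$ be an affine function of $x$. On every compact rectangle in $\operatorname{dom}w\cap\{t\ge s\}$, the function $\bar u^1+\dots+\bar u^l-w^1-\ell$ attains its minimum at the initial time or on one of the two lateral sides.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\in\W_J\cup\W_2$ fix splittings $w^n$ of $C^n$ which converge to $w$.

\emph{Step 1: a lattice system.} Fix $n$, let $N\in\N$ be large and put $h=1/N$. Fix a smooth probability density $\kappa$ with compact support in $(0,1)$. For a function $g$ let
\[
T_hg(t,x):=\int g(t+hr,x)\kappa(r)\,dr\qquad\text{for }x\in h\Z,
\]
and interpolate affinely in $x$. The linear map $T_h$ preserves convexity in $x$ and monotonicity in $t$, and $T_hg$ is smooth in $t$. For $x\in h\Z$ we write
\[
[g](t,x):=h^{-1}\big(g(t,x+h)-2g(t,x)+g(t,x-h)\big).
\]
If $g$ is affine between lattice points, this is the mass of $\partial_{xx}g(t,\cdot)$ at $x$.

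Extend $u^n_0$ to some splitting $\tilde u$ of $C^n$ from time $s$. On the sites $x\in h\Z\cap[-N,N]$ consider the system
\begin{equation}\label{eq:ode}
\partial_t\hat u(t,x)=\alpha(t,x)\,\partial_tT_hC^n(t,x),\qquad\alpha(t,x)\in\Delta_J,\qquad \hat u(s,\cdot)=T_h\tilde u(s,\cdot).
\end{equation}
We eliminate $\hat u^J$ by the relation $\sum_j\hat u^j=T_hC^n$. At $x=\pm N$ we take $\alpha=(1/J,\dots,1/J)$. At the other sites we impose one of the following rules.
\begin{enumerate}[(a)]
\item $\alpha$ maximises $\alpha\cdot([\hat u]-b)$ over $\Delta_J$. Here $b=[T_hw_k^n]$ on $R_k$, and $b^j=[T_hC^n]/J$ outside the rectangles.
\item $\alpha^j=0$ whenever $[\hat u^j]<0$, and $\alpha^1+\dots+\alpha^l=1$ whenever $[\hat u^1+\dots+\hat u^l]>0$.
\end{enumerate}
Rule (b) can always be met. Take the unit vector of the first index $l$ with $[\hat u^1+\dots+\hat u^l]>0$. If there is none, take any index with $[\hat u^l]\ge0$, which exists because $[T_hC^n]\ge0$.

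Under both rules the allowed values of $\alpha$ form a nonempty convex set with closed graph in $(t,\hat u)$. For rule (a) this holds on each of the finitely many time intervals determined by the $R_k$. A finite-dimensional differential inclusion whose right-hand side is bounded, has nonempty convex values and has closed graph admits a Lipschitz solution \cite[Section 2.1]{AC}. Solving on successive compact time intervals, we obtain a solution of \eqref{eq:ode}.

Rule (a) also gives $\alpha^j=0$ whenever $[\hat u^j]<0$. Indeed, $b\ge0$ and the entries of $[\hat u]-b$ sum to zero, so such an index is not maximal. Hence under both rules $\partial_t[\hat u^j]\ge0$ at a site where $[\hat u^j]<0$. As $[\hat u^j]\ge0$ at time $s$, this remains true at all times. After affine interpolation, $\hat u$ is thus a nonnegative splitting of $T_hC^n$ on $[s,\infty)\times[-N,N]$.

\emph{Step 2: removing the lattice.} By Helly's theorem and convexity, $\hat u$ converges pointwise along some sequence $N\to\infty$. Right-continuity gives $T_hC^n\to C^n$ and $T_h\tilde u\to\tilde u$ pointwise. The limit $u^n$ is therefore a splitting of $C^n$ from time $s$ with $u^n(s,\cdot)=u^n_0$.

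Enumerate the rational points of $(s,\infty)\times\R$. Choose $N_n\ge n$ such that the lattice solution $\hat u^n$ for $h_n=1/N_n$ is within $1/n$ of $u^n$ at the first $n$ of them. Now let $u^n\to\bar u$ along a subsequence. We have $T_{h_n}C^n\to C$. By Lemma \ref{lem:compact}(i), $\hat u^n\to\bar u$ and $T_{h_n}w^n\to w$ locally uniformly, and in the interior so do their $x$-derivatives.

\emph{Step 3: property (a).} Put $e^n=\hat u^n-T_{h_n}w_k^n$ and $e=\bar u-w_k$. The vector $\partial_tT_{h_n}w_k^n$ is $\partial_tT_{h_n}C^n$ times an element of $\Delta_J$. So rule (a) gives $\partial_te^n\cdot[e^n]\ge0$ at all sites in $R_k$. For a test function $\chi\ge0$ on $R_k$, formula \eqref{eq:ibp} yields
\[
\sum_j\iint\Big(\tfrac12\,\partial_t\chi\,(\partial_xe^{n,j})^2-\partial_x\chi\,\partial_xe^{n,j}\,\partial_te^{n,j}\Big)\ge0 .
\]
Here $\partial_xe^{n,j}$ converges uniformly to the continuous function $\partial_xe^j$. The measure $\partial_te^{n,j}\,dt\,dx$ is a difference of two vaguely convergent sequences of nonnegative measures. Hence the inequality holds for $e$ as well. Applying \eqref{eq:ibp} again, we get $\iint\chi\,\partial_te\cdot\partial_{xx}e\ge0$. This is (a).

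\emph{Step 4: property (b).} Put $\hat U=\hat u^{n,1}+\dots+\hat u^{n,l}$. For $\delta>0$ consider
\[
g=\hat U-T_{h_n}w^{n,1}-\ell-\delta x^2+\delta t
\]
on the sites of a rectangle whose lateral sides lie on the lattice. Suppose that its minimum is attained at $(t,x)$, where $t$ is not the initial time and $x$ is not a lateral site. Then $[g](t,x)\ge0$, so $[\hat U](\cdot,x)>0$ near $t$. Rule (b) gives $\partial_t\hat U=\partial_tT_{h_n}C^n\ge\partial_tT_{h_n}w^{n,1}$ there. So $g(\cdot,x)$ is strictly increasing near $t$, which is a contradiction. Letting $\delta\to0$ and then $n\to\infty$ proves (b).
\end{proof}

\subsection{One Lorenz field describes all splittings}

\begin{lemma}\label{lem:core}
For every $J$ we have $K_J=K_J^\Phi$ a.e.
\end{lemma}

\begin{proof}
Let $z_0\in\Omega$ lie outside the null sets of Section \ref{sec:effective}. Assume that it is a Lebesgue point of $m$, $p$, $K_J$ and of the derivatives of all $w\in\W_2$ defined near $z_0$. Write $\varphi=\Phi(z_0,\cdot)$. By \eqref{eq:easy} it remains to prove $K^\Phi_J(z_0)\subseteq K_J(z_0)$.

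Fix $q\in\Delta_J$. The set function which equals $\varphi(q_S)$ for $S\neq\emptyset$ and $0$ for $S=\emptyset$ is nondecreasing and submodular. By the theorem of Edmonds and Shapley \cite{E,S}, the set $\{v:(q,v)\in K_J^\Phi(z_0)\}$ is the convex hull of the greedy vectors, one for each ordering of the indices. For the natural ordering the greedy vector is defined by
\begin{equation}\label{eq:greedy}
v^1+\dots+v^l=\varphi(Q_l),\qquad Q_l:=q^1+\dots+q^l,\qquad l=1,\dots,J.
\end{equation}
The set $K_J(z_0)$ is closed, convex and permutation invariant, and $\varphi$ is continuous. It therefore suffices to show that $(q,v)\in K_J(z_0)$ when $v$ is given by \eqref{eq:greedy} and all $q^j$ are positive.

Apply Lemma \ref{lem:rules}(b) with $s=t_0$ and $u_0^{n,j}=q^jC^n(t_0,\cdot)$, and let $\bar u$ be a limit point. By \eqref{eq:inK}, $y[\bar u]\in K_J$ a.e. Let $W$ be a limit point of $\bar u_{(r)}$. By Lemma \ref{lem:blowup},
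\[
W(0,x)=q\,p_0x^2/2,\qquad(\partial_{xx}W/p_0,\partial_tW/m_0)\in K_J(z_0)\quad\text{Lebesgue-a.e.}
\]

Fix $l<J$ and put $U=W^1+\dots+W^l$. Take $w\in\W_2$ defined near $z_0$, and assume that $q':=q^1[w](z_0)<Q_l$. Write $v':=v^1[w](z_0)$. By Lemma \ref{lem:blowup}(i), the minimum principle (b) passes to the function
\[
g(t,x)=U(t,x)-v'm_0t-q'p_0x^2/2-\ell(x),
\]
for every affine $\ell$. Given $\xi\in\R$, choose $\ell$ such that $g(0,x)=(Q_l-q')p_0(x-\xi)^2/2$. Since $\partial_tg\ge-m_0$, the function $g$ is nonnegative on the bottom and the sides of $[0,1]\times[\xi-L,\xi+L]$ for large $L$. Thus $g(1,\xi)\ge0=g(0,\xi)$, that is, $U(1,\xi)-U(0,\xi)\ge v'm_0$.

The values $y[w](z_0)$ are dense in $K_2(z_0)$. So we may let $(q',v')\to(Q_l,\varphi(Q_l))$ with $q'<Q_l$, and obtain
\begin{equation}\label{eq:speed}
U(1,\xi)-U(0,\xi)\ge\varphi(Q_l)\,m_0\qquad\text{for all }\xi\in\R .
\end{equation}

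Now average $(\partial_{xx}W/p_0,\partial_tW/m_0)$ over $[0,1]\times[-L,L]$. The averages lie in $K_J(z_0)$. On $[0,1]\times\R$ the function $W-q\,p_0x^2/2$ is bounded and has a bounded second $x$-derivative, so its first $x$-derivative is bounded. Hence the first average tends to $q$ as $L\to\infty$. By \eqref{eq:speed}, any limit point $(q,\tilde v)\in K_J(z_0)$ satisfies $\tilde v^1+\dots+\tilde v^l\ge\varphi(Q_l)$ for all $l$. Equality holds by \eqref{eq:easy}, so $\tilde v=v$.
\end{proof}

\subsection{The projection estimate}

\begin{proposition}\label{prop:proj}
Let $u$ be a $J$-splitting of $C$ from time $s$, and let $T>s$ and $\varepsilon>0$. Let $u_0^n$ be initial splittings of $C^n$ at time $s$. Then there are splittings $u^n$ of $C^n$ with $u^n(s,\cdot)=u^n_0$ such that every limit point $\bar u$ belongs to $\A_J(s,\Phi)$ and satisfies
\begin{equation}\label{eq:proj}
\sup_{t\in[s,T]}\En_t(\bar u,u)\le\En_s(\bar u,u)+2\int_{(s,T)\times\R}\dist(y[u],K_J^\Phi)\,d\Lambda+\varepsilon .
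\end{equation}
\end{proposition}

\begin{proof}
Let $O=(s,T)\times\R$, which has finite $\Lambda$-measure. By Lemma \ref{lem:core}, for a.e.\ $z$ the distance from $y[u](z)$ to $K_J^\Phi(z)$ is the infimum of $|y[u](z)-y[w](z)|$ over the countably many $w\in\W_J$ defined at $z$. Choose an almost minimal $w$ measurably in $z$. Keep finitely many of the sets on which this choice is constant, and approximate them in measure by finite unions of rectangles. This gives finitely many $w_k\in\W_J$ and disjoint open rectangles $R_k$, with $\overline{R_k}\subseteq O\cap\operatorname{dom}w_k$, such that
\[
\sum_k\int_{R_k}|y[u]-y[w_k]|\,d\Lambda+2\Lambda\Big(O\setminus\bigcup_kR_k\Big)\le\int_O\dist(y[u],K_J^\Phi)\,d\Lambda+\frac\varepsilon2 .
\]
Let $u^n$ be given by Lemma \ref{lem:rules}(a), and let $\bar u$ be a limit point. It lies in $\A_J(s,\Phi)$ by \eqref{eq:inK} and \eqref{eq:easy}. Write $(q,v)$, $(\bar q,\bar v)$ and $(q_k,v_k)$ for $y[u]$, $y[\bar u]$ and $y[w_k]$. Then a.e.\ on $R_k$
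\begin{align*}
(\bar v-v)\cdot(\bar q-q)&=(\bar v-v_k)\cdot(\bar q-q_k)+(\bar v-v_k)\cdot(q_k-q)+(v_k-v)\cdot(\bar q-q)\\
&\ge-|y[u]-y[w_k]| .
\end{align*}
Elsewhere the left-hand side is at least $-2$. Now \eqref{eq:proj} follows from \eqref{eq:energy}.
\end{proof}

\begin{corollary}\label{cor:split}
The sets of $J$-splittings of $C^n$ from time $s$ converge to $\A_J(s,\Phi)$. Moreover, let $u\in\A_J(s,\Phi)$ and let $u_0^n$ be initial splittings of $C^n$ with $u^n_0\to u(s,\cdot)$. Then there are splittings $u^n\to u$ of $C^n$ with $u^n(s,\cdot)=u_0^n$.
\end{corollary}

\begin{proof}
Limit points lie in $\A_J(s,\Phi)$ by \eqref{eq:inK} and \eqref{eq:easy}. For the second claim, the right-hand side of \eqref{eq:proj} equals $\varepsilon$. Splittings of $C$ from time $s$ form a compact set, and they are determined by their $x$-derivatives because they vanish at $x=+\infty$. Hence all limit points $\bar u$ lie in any prescribed neighbourhood of $u$ once $T$ is large and $\varepsilon$ is small. A diagonal argument gives $u^n\to u$. Suitable $u_0^n$ exist by Lemma \ref{lem:structure}, which completes the proof of the first claim.
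\end{proof}

\subsection{From splittings to martingales}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $P^n\in\M(\mu^n)$ converge to $P$ along a subsequence. Then $P\in\M(\mu)$ by (L). Let $Z$ be a continuous $[0,1]$-valued function of finitely many $X_r$ with $r\le s$. Under $P^n$ the variables $Z$ and $1-Z$ define a splitting of $C^n$ from time $s$. By uniform integrability these splittings converge to $(C^Z,C^{1-Z})$, which therefore lies in $\A_2(s,\Phi)$. Such $Z$ are dense in $L^1(P)$ among all $\F_s$-measurable variables with values in $[0,1]$, and $\A_2(s,\Phi)$ is closed by Lemma \ref{lem:compact}(ii). Thus $P\in\M(\mu,\Phi)$.

Conversely let $P\in\M(\mu,\Phi)$. Fix times $0=s_0<\dots<s_k$ and a finite partition of $\R$ into intervals whose endpoints are not atoms of any $\mu_{s_i}$. For a word $\omega=(I_0,\dots,I_i)$ of such intervals put
\[
A_\omega=\{X_{s_0}\in I_0,\dots,X_{s_i}\in I_i\},\qquad u^\omega=C^{1_{A_\omega}} .
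\]
The $u^\omega$ with $\omega$ of length $i+1$ form a splitting of $C$ from time $s_i$. Every union of the corresponding events is $\F_{s_i}$-measurable. So \eqref{eq:constraint} shows that this splitting lies in $\A_J(s_i,\Phi)$, where $J$ is the number of words.

By induction on $i$ we construct splittings $(u^{n,\omega})_\omega$ of $C^n$ from time $s_i$ which converge to $(u^\omega)_\omega$. Let $\omega'$ be $\omega$ without its last letter, with $u^{n,\emptyset}=C^n$. Let $\nu^{n,\omega}$ be the restriction to $I_i$ of the measure with call function $u^{n,\omega'}(s_i,\cdot)$. These measures form an initial splitting of $C^n$ at time $s_i$. By the induction hypothesis and the choice of the endpoints, they converge weakly to $P(A_\omega\cap\{X_{s_i}\in\cdot\})$. They are dominated by $\mu^n_{s_i}$, so their call functions converge too. Corollary \ref{cor:split} now provides $(u^{n,\omega})_\omega$ with these initial data.

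By Lemma \ref{lem:structure} and (K), each nonzero $u^{n,\omega}$ is, after normalisation, the call surface of a martingale $Y^\omega$ on $[s_i,\infty)$. Define $P^n$ as follows. Start with $X_0\sim\mu^n_0$. Given the path up to $s_i$, with word $\omega$ and $X_{s_i}=x$, continue until $s_{i+1}$ (forever, if $i=k$) with the law of $Y^\omega$ conditioned on $Y^\omega_{s_i}=x$. Inductively, the law of $X_{s_i}$ on $A_\omega$ is $\nu^{n,\omega}$. Hence $P^n\in\M(\mu^n)$, and
\[
P^n(A_\omega)=\nu^{n,\omega}(\R)\to P(A_\omega)\qquad\text{for all words }\omega .
\]

Let the times exhaust the nonnegative rationals and let the partitions become finer on larger and larger intervals. A diagonal argument gives $P^n\in\M(\mu^n)$ whose finite-dimensional distributions at rational times converge to those of $P$. By (L), every subsequence has a convergent further subsequence. Its limit agrees with $P$ at rational times, and so equals $P$. Thus $P^n\to P$.
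\end{proof}

\section{Proof of Theorem \ref{thm:closure}}\label{sec:closure}

In this section $m$ and $p$ are continuous, so $\Omega$ is open. We call $\Phi$ the \emph{field of} a sequence of peacocks if it is obtained from this sequence as in Section \ref{sec:effective}. All results of Section \ref{sec:limit} then apply.

\subsection{Staggered grids}
The following construction alternates balayage steps of the kind used by Chacon and Walsh \cite{CW}.

\begin{lemma}\label{lem:grid}
Let $\varphi$ be a Lorenz curve and $\varepsilon\in(0,1)$. Let $R',R$ be bounded open rectangles with $\overline{R'}\subseteq R$ and $\overline R\subseteq\Omega$. Assume that there are constants $m_0,p_0>0$ with
\[
m_0<m\le(1+\varepsilon)m_0,\qquad p_0<p\le(1+\varepsilon)p_0\qquad\text{on }\overline R .
\]
Then for small $h>0$ there are peacocks $\mu^h$ with $\sup_tW_1(\mu^h_t,\mu_t)\to0$, whose call surfaces $C^h$ equal $C$ outside a compact subset of $R$, and which have the following property. If $\Phi$ is the field of a sequence that agrees on $R'$ with $C^{h_n}$, where $h_n\to0$, then
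\[
\int_0^1|\Phi(z,\theta)-\varphi(\theta)|\,d\theta\le4\varepsilon\qquad\text{for a.e. }z\in R'.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the time steps.} For an $N$-periodic sequence $(\rho_k)_{k\in\Z}$ in $(0,1]$ put $\bar\rho_k=(\rho_k+\rho_{k-1})/2$ and
\[
F(\theta)=\frac{\sum\min(\theta,\rho_k)}{\sum\rho_k},\qquad\bar F(\theta)=\frac{\sum\min(\theta,\bar\rho_k)}{\sum\rho_k},
\]
where sums run over one period. A piecewise affine Lorenz curve which vanishes at $0$ is a nonnegative combination of functions $\min(\theta,\rho)$ with $\rho\in(0,1]$. Such curves are dense in $L^1(0,1)$ among all Lorenz curves. Approximating the coefficients by rationals, we can arrange that $\int_0^1|F-\varphi|\le\varepsilon$. Repeating each $\rho_k$ many times in a row leaves $F$ unchanged and achieves $|\bar F-F|\le\varepsilon$.

\emph{Step 2: the surfaces.} Define times $\tau_k$ by $\tau_0=0$ and
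\[
\delta_k:=\tau_k-\tau_{k-1}=\frac{p_0h^2}{2m_0}\,\rho_k .
\]
Let $\gamma\in[0,1]$ and let $(\beta_k)$ be an $N$-periodic sequence in $[0,\gamma]$. Put $B_0=0$ and $B_k-B_{k-1}=\beta_k$. For $t\in[\tau_k,\tau_{k+1})$ and $x=lh$ with $l\in\Z$, set
\[
H_{\gamma,\beta}(t,x)=\frac{p_0}2\cdot\begin{cases}\gamma x^2+h^2B_k,&l-k\text{ even},\\ \gamma x^2+h^2B_{k-1},&l-k\text{ odd},\end{cases}
\]
and interpolate affinely in $x$. This function is right-continuous and nondecreasing in $t$. It is convex in $x$, since its second differences are $p_0h^2(\gamma\mp\beta_k)\ge0$. It depends linearly on $(\gamma,\beta)$. It differs from
\[
\gamma p_0x^2/2+m_0t\,\textstyle\sum\beta_k/\sum\rho_k
\]
by $O(h^2)$, and the $x$-derivatives differ by $O(h)$.

Write $H=H_{1,\rho}$ and $D=H-m_0t-p_0x^2/2$. Choose a test function $0\le\chi\le1$ on $R$ which equals $1$ on $R'$, and let $C^h=C+\chi D$. In the sense of measures,
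\begin{align*}
\partial_tC^h&=\chi\,\partial_tH+(m-\chi m_0+D\,\partial_t\chi),\\
\partial_{xx}C^h&=\chi\,\partial_{xx}H+(p-\chi p_0+2\,\partial_x\chi\,\partial_xD+D\,\partial_{xx}\chi).
\end{align*}
Both are nonnegative for small $h$. So $C^h$ is the call surface of a peacock $\mu^h$, and $W_1(\mu^h_t,\mu_t)=\int|\partial_x(\chi D)|\,dx=O(h)$. On $R'$ we have $C^h=H+G$, where $G=C-m_0t-p_0x^2/2$ satisfies $0\le\partial_tG\le\varepsilon m_0$ and $\partial_{xx}G\ge0$.

\emph{Step 3: lower bound.} For $\theta\in[0,1]$ the pair
\[
\big(H_{\theta,\min(\rho,\theta)},\ H_{1-\theta,(\rho-\theta)^+}+G\big)
\]
is a splitting of $C^h$ on $R'$. Its first component converges to $\theta p_0x^2/2+F(\theta)m_0t$. For the limit we have $q^1\le\theta$ and $v^1\ge F(\theta)/(1+\varepsilon)$. By \eqref{eq:inK} and monotonicity of Lorenz curves, $\Phi(z,\cdot)\ge F-\varepsilon$ a.e.\ on $R'$.

\emph{Step 4: upper bound.} Let $w^h\to w$ be first components of $2$-splittings of $C^h$ on a rectangle in $R'$. Between the times $\tau_{k-1}$ and $\tau_k$, the function $H$ is unchanged at the sites $lh$ with $l-k$ odd. Let $I$ be the open interval of length $2h$ between two consecutive such sites. At its midpoint $H$ increases by $p_0h^2\bar\rho_k$. We claim that
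\begin{equation}\label{eq:cell}
\int_I\big(w^h(\tau_k,x)-w^h(\tau_{k-1},x)\big)\,dx\le2h\,\varepsilon m_0\delta_k+\frac{h^2}2\min\Big(2h\,p_0\bar\rho_k,\ \partial_{xx}w^h(\tau_{k-1},I)\Big).
\end{equation}
The first bound holds because $w^h$ increases by no more than $H+G$. For the second, note that $w^h$ increases by at most $\varepsilon m_0\delta_k$ at the endpoints of $I$. By convexity, $w^h(\tau_k,\cdot)$ thus exceeds the chord of $w^h(\tau_{k-1},\cdot)$ over $I$ by at most this amount. The area between a convex function $g$ and its chord over $I$ is at most $\frac{h^2}2g''(I)$. This proves \eqref{eq:cell}.

Fix a set $E$ of residues modulo $N$. Use the second bound for $k\in E$ and the first bound otherwise. Multiply by the value of a nonnegative test function at time $\tau_k$ and the midpoint of $I$, sum over $I$ and $k$, and let $h\to0$. The measures $\partial_{xx}w^h(t,\cdot)$ converge vaguely to $\partial_{xx}w(t,\cdot)$, locally uniformly in $t$, and one period lasts $p_0h^2\sum\rho_k/(2m_0)$. We obtain
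\[
\partial_tw\le\varepsilon m_0+m_0\,\frac{|E|\,\partial_{xx}w/p_0+\sum_{k\notin E}\bar\rho_k}{\sum\rho_k}.
\]
Minimising over the finitely many $E$ gives $\partial_tw\le\varepsilon m_0+m_0\bar F(\partial_{xx}w/p_0)$. As $\bar F$ is concave with $\bar F(0)=0$, it follows that $v^1\le\varepsilon+(1+\varepsilon)\bar F(q^1)$. Hence $\Phi(z,\cdot)\le F+3\varepsilon$ a.e.\ on $R'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closure}(i)}\label{sec:realise}
Let $\Phi$ be a Lorenz field and $i\in\N$. On $(0,i)\times\R$ we approximate $z\mapsto\Phi(z,\cdot)\in L^1(0,1)$, in the mean with respect to $\Lambda$, by a map which is constant on each of finitely many small disjoint rectangles in $\Omega$. These rectangles can be chosen to cover all but an arbitrarily small part of the measure. We apply the perturbation of Lemma \ref{lem:grid} on each of them simultaneously, and pass to a subsequence. This gives peacocks $(\mu^{i,n})_n$ which converge to $\mu$ uniformly in $t$, and whose field $\Phi^i$ satisfies
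\[
\int_{(0,i)\times\R}\int_0^1|\Phi^i(z,\theta)-\Phi(z,\theta)|\,d\theta\,\Lambda(dz)\le2^{-i}.
\]
Hence, for a.e.\ $z$, we have $\Phi^i(z,\cdot)\to\Phi(z,\cdot)$ in $L^1(0,1)$. By concavity this convergence is locally uniform on $(0,1)$. As the curves are nondecreasing and $\Phi(z,\cdot)$ is continuous, $K_2^{\Phi^i}(z)\to K_2^\Phi(z)$ in the Hausdorff distance.

By Lemma \ref{lem:compact}(ii) and dominated convergence, limit points of sequences $u^i\in\A_2(s,\Phi^i)$ lie in $\A_2(s,\Phi)$. Conversely let $u$ be any $2$-splitting of $C$ from time $s$, and let $T>s$. Proposition \ref{prop:proj} gives $\bar u^i\in\A_2(s,\Phi^i)$ with $\bar u^i(s,\cdot)=u(s,\cdot)$ which satisfy \eqref{eq:proj} for $\Phi^i$ and $\varepsilon=1/i$. By Fatou's lemma, every limit point $\bar u\in\A_2(s,\Phi)$ satisfies
\begin{equation}\label{eq:proj2}
\bar u(s,\cdot)=u(s,\cdot),\qquad\sup_{t\in[s,T]}\En_t(\bar u,u)\le2\int_{(s,T)\times\R}\dist(y[u],K_2^\Phi)\,d\Lambda .
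\end{equation}
Taking $u\in\A_2(s,\Phi)$ and $T\to\infty$, we conclude that $\A_2(s,\Phi^i)\to\A_2(s,\Phi)$.

By Lemma \ref{lem:compact}(i), this convergence and the one in Corollary \ref{cor:split} hold in the Hausdorff distance for a metric of locally uniform convergence. We can therefore choose $n_i$ such that $\mu^{i,n_i}\to\mu$ and such that, for every rational $s$, the $2$-splittings of $C^{i,n_i}$ from time $s$ converge to $\A_2(s,\Phi)$. Pass to a subsequence which has a field $\Psi$. Corollary \ref{cor:split} gives
\begin{equation}\label{eq:same}
\A_2(s,\Psi)=\A_2(s,\Phi)
\end{equation}
for rational $s$. By restricting splittings to later rational times, this extends to all $s$. So $\M(\mu,\Psi)=\M(\mu,\Phi)$, and Section \ref{sec:glue} shows that $\M(\mu^{i,n_i})\to\M(\mu,\Phi)$. \qed

\subsection{Proof of Theorem \ref{thm:closure}(ii)}
One implication is trivial. Assume that $\M(\mu,\Phi)\subseteq\M(\mu,\Phi')$. Let $(\mu^n)$ be the sequence just constructed for $\Phi$, with field $\Psi$.

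\emph{Step 1: $\A_2(s,\Phi)\subseteq\A_2(s,\Phi')$ for all $s>0$.} Let $u\in\A_2(s,\Phi)$. The measure $\mu_s$ has no atoms, so we can cut $\R$ into $k$ intervals of mass $1/k$. In each of them choose a subinterval whose $\mu_s$-mass equals the mass that $\partial_{xx}u^1(s,\cdot)$ gives to the whole interval. Let $B$ be the union of these subintervals.

Apply Proposition \ref{prop:proj} for $\Psi$, with initial splittings $(1_B\mu^n_s,1_{B^c}\mu^n_s)$, and let $\bar u$ be a limit point of the resulting $u^n$. If $F_s$ is the distribution function of $\mu_s$, then
\[
|\partial_x\bar u^j-\partial_xu^j|(s,\cdot)\le\min(1/k,F_s,1-F_s).
\]
So $\En_s(\bar u,u)$ tends to zero as $k\to\infty$. The integral in \eqref{eq:proj} vanishes by \eqref{eq:same}.

Run any element of $\M(\mu^n)$ up to time $s$. Then continue on $\{X_s\in B\}$ and on its complement according to $u^{n,1}$ and $u^{n,2}$, as in Section \ref{sec:glue}. By (L), a subsequence of these laws converges to some $P\in\M(\mu,\Phi)\subseteq\M(\mu,\Phi')$. Under $P$ we have $\bar u=(C^Z,C^{1-Z})$ for $Z=1_B(X_s)$. Hence $\bar u\in\A_2(s,\Phi')$. Letting $k,T\to\infty$ and $\varepsilon\to0$ gives $u\in\A_2(s,\Phi')$.

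\emph{Step 2: blow-up.} We identify $\Delta_2^2$ with $[0,1]^2$ through the first components. Let $z_0\in\Omega$ be a Lebesgue point of $K_2^\Phi$ and $K_2^{\Phi'}$. Suppose that $\Phi(z_0,\theta)>\Phi'(z_0,\theta)$ for some $\theta\in(0,1)$. Then $\Phi(z_0,\cdot)$ lies strictly above the diagonal on $(0,1)$. So the section of $K_2^\Phi(z_0)$ over $\theta$ is an interval $[v_-,v_+]$ with $v_-<\theta<v_+=\Phi(z_0,\theta)$.

For small $\eta>0$ choose $\psi\in C_c^\infty(\R)$ such that $\theta+\psi$ takes values in $[v_-+\eta,v_+-\eta]$, and takes each of the two extreme values on a nondegenerate interval. For $t_0\le t\le T:=t_0+\tau r^2$ put
\[
u^1(t,x)=\theta C(t,x)+m_0(t-t_0)\,\psi\Big(\frac{x-x_0}r\Big),\qquad u^2=C-u^1 .
\]
The segment $\{\theta\}\times[v_-+\eta,v_+-\eta]$ lies in the interior of $K_2^\Phi(z_0)$. Fix $\tau>0$ small. By continuity of $m$ and $p$ we then have $y[u]\in K_2^\Phi(z_0)$ for all small $r$. In particular $u$ is a splitting, and we extend it beyond $T$ by Lemma \ref{lem:structure}.

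Up to time $T$ we have $y[u]=(\theta,\theta)$ outside a cylinder of volume $O(r^3)$. As $z_0$ is a Lebesgue point, the integral in \eqref{eq:proj2} with $s=t_0$ is $o(r^3)$. Let $\bar u_r\in\A_2(t_0,\Phi)\subseteq\A_2(t_0,\Phi')$ be given by \eqref{eq:proj2}. The rescaling in Lemma \ref{lem:blowup} multiplies $\En$ by $r^{-3}$. So the first component of a limit point $W$ of $(\bar u_r)_{(r)}$ has the form
\[
W^1(t,x)=\theta\,(m_0t+p_0x^2/2)+m_0t\,\psi(x)+c(t)\qquad\text{on }[0,\tau]\times\R,
\]
with $c$ Lipschitz. Its normalised derivatives lie in $K_2^\Phi(z_0)\cap K_2^{\Phi'}(z_0)$.

On the interval where $\psi$ is minimal, membership in $K_2^\Phi(z_0)$ gives $c'\ge-\eta m_0$. On the interval where $\psi$ is maximal, membership in $K_2^{\Phi'}(z_0)$ then gives $v_+-2\eta\le\Phi'(z_0,\theta)$. For small $\eta$ this is a contradiction. Hence $\Phi(z_0,\cdot)\le\Phi'(z_0,\cdot)$ on $(0,1)$, and by continuity on $[0,1]$. \qed

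\section{Proofs of the remaining results in Section \ref{sec:main}}\label{sec:rest}

\begin{proof}[Proof of Proposition \ref{prop:ito}]
Apply It\^o's formula to convex functions with compactly supported second derivative. After localisation, which is justified because $X$ is uniformly integrable on bounded time intervals, we obtain for $\F_s$-measurable $Z$ with values in $[0,1]$
\[
\partial_tC^Z\,dt\,dx=\tfrac12\,\E_P[Z\sigma_t^2;X_t\in dx]\,dt\qquad\text{on }(s,\infty)\times\R .
\]
Write $\Gamma_t=\sigma_t^2/a(t,X_t)$ if $(t,X_t)\in\Omega$, and $\Gamma_t=0$ otherwise. Then a.e.
\[
\partial_tC^Z/m=\E_P[Z\Gamma_t\mid X_t=x],\qquad\partial_{xx}C^Z/p=\E_P[Z\mid X_t=x].
\]
For $Z=1$ this is the identity $\E_P[\Gamma_t\mid X_t=x]=1$ of \cite{G,D}. Let $\Phi^*(z,k)$ denote the right-hand side of \eqref{eq:ito}. Since $\Phi(z,\theta)=\inf_{k\ge0}(\Phi^*(z,k)+k\theta)$, condition \eqref{eq:constraint} is equivalent to
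\begin{equation}\label{eq:dual}
\E_P[Z(\Gamma_t-k)\mid X_t=x]\le\Phi^*(z,k)\qquad\text{a.e. on }(s,\infty)\times\R,\text{ for all }k\ge0 .
\end{equation}
Clearly \eqref{eq:ito} implies \eqref{eq:dual}. Conversely, if \eqref{eq:dual} holds for all $s$ and $Z$, then it holds with $Z$ replaced by $Z_t$ for every elementary predictable process with values in $[0,1]$. By dominated convergence it holds for every predictable process with values in $[0,1]$. The choice $Z_t=1_{\{\Gamma_t>k\}}$ gives \eqref{eq:ito}.

If $\Phi(z,0)=0$, then $\Phi^*(z,k)=\int_0^1(\partial_\theta\Phi(z,\theta)-k)^+\,d\theta$. Both laws in \eqref{eq:informal} are then carried by $[0,\infty)$ and have mean one, so the last claim follows.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Item (i) is clear. Item (ii) and the second claim in (iii) follow from Proposition \ref{prop:ito}. Now let $\Phi(z,\theta)=\theta$. Then $v[u]=q[u]$ for all $u\in\A_2(s,\Phi)$. By \eqref{eq:energy}, two such splittings with the same initial data coincide. Suppose that two elements of $\M(\mu,\Phi)$ give the same law to $(X_{s_0},\dots,X_{s_i})$, where $s_0<\dots<s_i$. For every $[0,1]$-valued function $Z$ of this vector they then have the same $C^Z$ from time $s_i$. So they give the same law to $(X_{s_0},\dots,X_{s_i},X_t)$ for $t>s_i$. By induction they are equal.
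\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:value}]
If $P^n\in\M(\mu^n)$ converge to $P$, then the expectations of $f(X_{t_1},\dots,X_{t_k})$ converge by uniform integrability. Approximating any $P\in\M(\mu,\Phi)$ therefore gives $\limsup_nV(\mu^n)\le\E_P[f]$. By (L), any sequence of $1/n$-minimisers has, along every subsequence, a limit point. It lies in $\M(\mu,\Phi)$ by Theorem \ref{thm:limit}. Both claims follow.
\end{proof}

\appendix
\section{Proofs of the results on splittings}

The components of a splitting of $C'$ sum to $C'$. So their increments in $t$ and their second differences in $x$ lie between $0$ and those of $C'$. We use this repeatedly.

\begin{proof}[Proof of Lemma \ref{lem:structure}]
As $0\le u^j\le C'$, the convex function $u^j(t,\cdot)$ vanishes at $+\infty$. It is therefore the call function of the measure $\partial_{xx}u^j(t,\cdot)\le\mu'_t$. The difference $u^j(t,\cdot)-u^j(s,\cdot)$ is nonnegative and at most $C'(t,\cdot)-C'(s,\cdot)$, which vanishes at $\pm\infty$. So these measures have constant mass and mean and increase in convex order. Right-continuity is inherited from $C'$.

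Given an initial splitting $(g^j\mu'_s)_j$, take $P\in\M(\mu')$ and set $u^j(t,x)=\E_P[g^j(X_s)(X_t-x)^+]$. For the last claim, apply to each component the kernel of a $W_1$-optimal coupling of $\mu_s$ and $\mu^n_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
(i) The functions $C^n$ are monotone in $t$ and $1$-Lipschitz in $x$, and $C$ is continuous. So $C^n\to C$ locally uniformly. For rational $t$ the convex functions $u^n(t,\cdot)$ converge locally uniformly. Their increments in $t$ are dominated by those of $C^n$, so the convergence is locally uniform in $(t,x)$. Splittings from time $s$ are bounded by $C^n$, which gives a subsequence that converges at all rational points.

On a compact rectangle in $\HH$ we have $0\le\partial_{xx}u^j(t,\cdot)\le M$ for some $M$, first for almost every $t$ and then by continuity for every $t$. If $g$ is convex, comparing difference quotients gives, at distance at least $\delta$ from the lateral sides,
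\[
|g'-\partial_xu^j(t,\cdot)|\le M\delta+2\delta^{-1}\sup|g-u^j(t,\cdot)| .
\]
Taking $g=u^j(t',\cdot)$ shows that $\partial_xu$ is continuous. Taking $g=u^{n,j}(t,\cdot)$ shows the convergence of the derivatives.

(ii) Pass to a subsequence which realises the lower limit. The derivatives of $u^n$ are locally bounded and converge in distributions, hence weakly in $L^2_{\mathrm{loc}}$. By Mazur's lemma, suitable convex combinations of $y[u^n],y[u^{n+1}],\dots$ converge a.e.\ to $y[u]$. The claim follows from convexity of $\dist(\cdot,K(z))$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
(i) For smooth $e$, and for $e$ affine between lattice points, an integration by parts in $x$ turns the left-hand side into
\[
-\iint\Big(\partial_x\chi\,\partial_te\,\partial_xe+\tfrac12\,\chi\,\partial_t\big((\partial_xe)^2\big)\Big).
\]
An integration by parts in $t$ gives \eqref{eq:ibp}. If $\partial_te$ and $\partial_{xx}e$ are locally bounded, we mollify $e$ and pass to the limit in $L^2_{\mathrm{loc}}$.

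(ii) Let $e$ be $C$ or $\bar u^j-u^j$. Then $|\partial_xe|\le1$ and $|\partial_te|\le m$. Let $\zeta_L$ be a smooth cutoff with values in $[0,1]$ and $|\zeta_L'|\le2$, equal to $1$ on $[-L,L]$ and to $0$ outside $[-L-1,L+1]$. In \eqref{eq:ibp} let $\chi$ approximate $1_{(s,t)}\zeta_L$. As $\partial_xe(r,\cdot)$ depends continuously on $r$ in $L^2_{\mathrm{loc}}$, we obtain
\[
\int_s^t\!\!\int\zeta_L\,\partial_te\,\partial_{xx}e=\frac12\int\zeta_L\big((\partial_xe)^2(s,\cdot)-(\partial_xe)^2(t,\cdot)\big)-\int_s^t\!\!\int\zeta_L'\,\partial_xe\,\partial_te .
\]
The last term is at most $2\int_{L\le|x|\le L+1}(C(t,x)-C(s,x))\,dx$ in absolute value, which tends to zero as $L\to\infty$. For $e=C$ this gives
\[
\Lambda((s,t)\times\R)\le\int|\partial_xC(s,\cdot)-\partial_xC(t,\cdot)|\,dx=W_1(\mu_s,\mu_t)<\infty .
\]
For $e=\bar u^j-u^j$ we have $|\partial_te\,\partial_{xx}e|\le mp$. So we can let $L\to\infty$ and sum over $j$ to get \eqref{eq:energy}.
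\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blowup}]
On compact sets the derivatives $\partial_t$ and $\partial_{xx}$ of the rescaled functions are bounded, uniformly for small $r$. The rescaled functions and their $x$-derivatives vanish at the origin. By the Arzel\`a--Ascoli theorem limit points exist. Along a convergent subsequence the derivatives converge weakly in $L^2_{\mathrm{loc}}$, and the limit is $O(x^2)$ at time $0$.

In case (i) the rescaled derivatives converge in $L^1_{\mathrm{loc}}$ to their values at $z_0$, which identifies the limit. In case (ii), the rescalings of $m$, $p$ and $K$ converge in $L^1_{\mathrm{loc}}$ to $m_0$, $p_0$ and $K(z_0)$. So the distance from the normalised derivatives of $(u_r)_{(r)}$ to $K(z_0)$ tends to zero in $L^1_{\mathrm{loc}}$. As $K(z_0)$ is closed and convex, the weak limit takes its values in $K(z_0)$.
\end{proof}

\begin{thebibliography}{99}
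\bibitem{AC} J.-P. Aubin and A. Cellina. \emph{Differential Inclusions}. Springer, 1984.
\bibitem{ALP} M. Avellaneda, A. Levy and A. Par\'as. Pricing and hedging derivative securities in markets with uncertain volatilities. \emph{Appl. Math. Finance} 2, 1995.
\bibitem{BP} J. Backhoff-Veraguas and G. Pammer. Stability of martingale optimal transport and weak optimal transport. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{BHP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.} 17, 2013.
\bibitem{BHS} M. Beiglb\"ock, M. Huesmann and F. Stebegg. Root to Kellerer. \emph{S\'eminaire de Probabilit\'es XLVIII}, 2016.
\bibitem{BJMP} M. Beiglb\"ock, B. Jourdain, W. Margheriti and G. Pammer. Approximation of martingale couplings on the line in the adapted weak topology. \emph{Probab. Theory Related Fields} 183, 2022.
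\bibitem{BHJ} M. Br\"uckerhoff, M. Huesmann and N. Juillet. Shadow martingales: a stochastic mass transport approach to the peacock problem. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{BrJ} M. Br\"uckerhoff and N. Juillet. Instability of martingale optimal transport in dimension $d\ge2$. \emph{Electron. Commun. Probab.} 27, 2022.
\bibitem{CW} R. V. Chacon and J. B. Walsh. One-dimensional potential embedding. \emph{S\'eminaire de Probabilit\'es X}, 1976.
\bibitem{D} B. Dupire. Pricing with a smile. \emph{Risk} 7, 1994.
\bibitem{E} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}. Gordon and Breach, 1970.
\bibitem{GHT} A. Galichon, P. Henry-Labord\`ere and N. Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} 24, 2014.
\bibitem{GTT} G. Guo, X. Tan and N. Touzi. Tightness and duality of martingale transport on the Skorokhod space. \emph{Stochastic Process. Appl.} 127, 2017.
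\bibitem{G} I. Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71, 1986.
\bibitem{HTT} P. Henry-Labord\`ere, X. Tan and N. Touzi. An explicit martingale version of the one-dimensional Brenier's theorem with full marginals constraint. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{JP} B. Jourdain and G. Pammer. An extension of martingale transport and stability in robust finance. arXiv:2304.09551, 2023.
\bibitem{KTT} S. K\"allblad, X. Tan and N. Touzi. Optimal Skorokhod embedding given full marginals and Az\'ema--Yor peacocks. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{K} H. G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198, 1972.
\bibitem{Ku} K. Kuratowski. \emph{Topology, Vol. I}. Academic Press, 1966.
\bibitem{L} G. Lowther. Fitting martingales to given marginals. arXiv:0808.2319, 2008.
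\bibitem{MY} D. B. Madan and M. Yor. Making Markov martingales meet marginals: with explicit constructions. \emph{Bernoulli} 8, 2002.
\bibitem{MW} F. Mattesini and J. Wiesel. On the continuity of martingale optimal transport in higher dimensions. arXiv:2611.16429, 2026.
\bibitem{S} L. S. Shapley. Cores of convex games. \emph{Internat. J. Game Theory} 1, 1971.
\bibitem{T} L. Tartar. \emph{The General Theory of Homogenization}. Springer, 2009.
\bibitem{W} J. Wiesel. Continuity of the martingale optimal transport problem on the real line. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:1905.04574.
\end{thebibliography}

\end{document}
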